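\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Non-MRA Schwartz frame wavelets with prescribed multiplicity and optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized filters are used to determine the multiplicity functions of all Parseval frame wavelets in the Schwartz class, for every expansive integer dilation and any finite number of generators. In particular, the Journ\'e wavelet is an $L^2$ limit of real-valued Schwartz Parseval wavelets that share its multiplicity function. These can be made to decay like $e^{-\omega(|x|)}$ for any concave weight $\omega$ with $\int_1^\infty\omega(t)t^{-2}dt<\infty$, while their Fourier transforms decay at any prescribed rate. The integral condition cannot be dropped, and the Fourier transforms cannot have compact support.
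\end{abstract}

\noindent AMS Subject Classification Primary 42C40; Secondary 42C15

\section{Introduction}

How smooth and how well localized a wavelet can be depends on the multiresolution structure that it generates. We study this dependence in $L^2(\R^d)$, for dilation by an integer matrix $A$ whose eigenvalues all have modulus greater than $1$. Throughout, $B=A^t$, $N=|\det A|$, and $L\geq1$ is a fixed integer. The classical case is $d=L=1$, $A=2$.

\begin{definition}
Let $\Psi=(\psi_1,\dots,\psi_L)$ with $\psi_l\in L^2(\R^d)$, and put $\psi_{l,j,k}(x)=N^{j/2}\psi_l(A^jx-k)$ for $j\in\Z$, $k\in\Z^d$. We call $\Psi$ a \emph{Parseval (normalized tight frame) wavelet} if $\sum_{l,j,k}|\langle f,\psi_{l,j,k}\rangle|^2=\|f\|^2$ for all $f\in L^2(\R^d)$, and an \emph{orthonormal wavelet} if the $\psi_{l,j,k}$ form an orthonormal basis.
\end{definition}

A Parseval wavelet has $\|\psi_l\|\leq1$, and it is orthonormal exactly when all these norms equal $1$.

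In the classical case, multiresolution analyses (MRAs) supply very regular orthonormal wavelets. Examples are the compactly supported $C^r$ wavelets of Daubechies \cite{Da} and the band-limited wavelets with subexponential decay of Dziuba\'nski and Hern\'andez \cite{DH}. On the other hand, mild continuity and decay of $\wh\psi$ force an orthonormal wavelet to come from an MRA \cite{Au,HW}. The departure from an MRA is measured by the multiplicity function, which is identically $1$ for an MRA. For the Journ\'e wavelet, whose Fourier transform is the characteristic function of $\pm[\frac27,\frac12]\cup\pm[2,\frac{16}7]$, it is given on $[-\frac12,\frac12]$ by
\begin{equation}\label{journe}
m(\xi)=\begin{cases}2&|\xi|<\frac17,\\ 1&\frac17\leq|\xi|<\frac27\ \text{ or }\ \frac37<|\xi|\leq\frac12,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Baggett, Jorgensen, Merrill and Packer showed that Parseval wavelets are more flexible. For each finite $r$ they constructed in \cite{BJMP2} a real-valued Parseval wavelet with multiplicity function (\ref{journe}), with $\psi\in C^r$ and $\wh\psi\in C^\infty$. Merrill \cite{Me} gave examples with any prescribed finite order of smoothness for the multiplicity functions of certain wavelet sets in $\R^2$. Han \cite{Han} and King \cite{Ki} obtained band-limited Schwartz Parseval wavelets by smoothing Parseval wavelet sets. We will see, however, that such wavelets never share a nonconstant multiplicity function with an orthonormal wavelet. The introduction of \cite{BJMP1} asks whether every multiplicity function admits a frame wavelet that is well behaved in both time and frequency.

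Our main result, Theorem \ref{main}, answers this question. \emph{The multiplicity function of a Parseval wavelet is also that of a Schwartz Parseval wavelet if and only if, up to a null set, it is lower semicontinuous and positive near the origin.} The theorem gives an intrinsic list of conditions on the function. Under these conditions it produces a wavelet with
$$|\Psi(x)|\leq Ce^{-\omega(|x|)}\qquad\text{and}\qquad|\wh\Psi(y)|\leq C\,b(y),$$
where $\omega$ is any concave weight with $\int_1^\infty\omega(t)t^{-2}dt<\infty$ and $b$ is any positive continuous function. This wavelet can be taken arbitrarily close to any orthonormal wavelet with the given multiplicity function. For (\ref{journe}) we thus obtain a single wavelet that serves for every $r$, and both of the estimates are best possible (Corollary \ref{cor}).

Our Fourier transform is $\wh f(y)=\int f(x)e^{-2\pi ix\cdot y}dx$. Functions on $\T^d=\R^d/\Z^d$ are identified with periodic functions. Each $\xi\in\T^d$ has $N$ \emph{preimages} $\eta\in\T^d$ with $B\eta=\xi$, and we write
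$$Rf(\xi)=\sum_{B\eta=\xi}f(\eta),\qquad\text{so that}\qquad\int_{\T^d}Rf=N\int_{\T^d}f.$$
Integer translations and the maps $B^{\pm1}$ preserve null sets. We may therefore assume that countably many a.e.\ statements hold at all points obtained by these maps from the point under discussion.

Section 2 establishes the restrictions on multiplicity and decay. Section 3 develops the filter techniques, and Section 4 uses them to build the wavelets.

\section{Generalized multi-resolution analyses and multiplicity}

The following structure was introduced by Baggett, Medina and Merrill \cite{BMM}.

\begin{definition}
A \emph{generalized multiresolution analysis (GMRA)} is an increasing sequence $\{V_j\}_{j\in\Z}$ of closed subspaces of $L^2(\R^d)$, with dense union and trivial intersection, such that $V_{j+1}=\{f(A\,\cdot):f\in V_j\}$ and $V_0$ is invariant under integer translations. Its \emph{multiplicity function} is the spectral multiplicity function of the translations on $V_0$.
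\end{definition}

Given a Parseval wavelet $\Psi$, let $V_j$ be the closed span of $\{\psi_{l,i,k}:i<j\}$. A function $f$ is orthogonal to $V_0$ exactly when $\sum_{i\geq0}\sum_{l,k}|\langle f,\psi_{l,i,k}\rangle|^2=\|f\|^2$, and this condition is invariant under integer translations. Hence $V_0$ is the shift-invariant space generated by the functions $\psi_l(A^{-j}\cdot)$, $j\geq1$. By the fiber description of such spaces \cite{Bo2}, its multiplicity function is
\begin{equation}\label{rank}
m_\Psi(\xi)=\rank\big[\wh\psi_l(B^j(\xi+k))\big]_{(j,l),\,k}\qquad(j\geq1,\ 1\leq l\leq L,\ k\in\Z^d),
\end{equation}
where the rank is the supremum of the sizes of the nonzero minors.

We will use the standard characterization (see \cite{Bo1}): $\Psi$ is a Parseval wavelet if and only if, for a.e.\ $y$,
\begin{gather}
\sum_{j\in\Z}|\wh\Psi(B^jy)|^2=1,\label{cal}\\
\sum_{j\geq0}\big\langle\wh\Psi(B^jy),\wh\Psi(B^j(y+q))\big\rangle=0\qquad(q\in\Z^d\setminus B\Z^d).\label{tq}
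\end{gather}

\begin{definition}
A measurable function $m:\T^d\to\{0,1,\dots,\infty\}$ is \emph{admissible} if:
\begin{enumerate}
\item[(M1)] $m$ is integrable;
\item[(M2)] $m\leq Rm\leq m+L$ a.e.;
\item[(M3)] $\sum_{k\in\Z^d}\chi_\Delta(\xi+k)\geq m(\xi)$ a.e., where
$$\Delta=\{y\in\R^d:m(B^{-j}y)\geq1\text{ for all }j\geq0\};$$
\item[(M4)] $m\geq1$ a.e.\ on a neighborhood of $0$;
\item[(M5)] each set $\{m\geq j\}$ differs from an open set by a null set.
\end{enumerate}
\end{definition}

Conditions (M1)--(M3) come from the work of Baggett and Merrill \cite{BM} and of Bownik, Rzeszotnik and Speegle \cite{BRS}. For orthonormal wavelets (M2) holds in the stronger form of the \emph{consistency equation} $Rm=m+L$. We first show that all five conditions are necessary for localization, without assuming in advance that $m_\Psi$ is finite.

\begin{proposition}\label{nec}
For every Parseval wavelet $\Psi$, the function $m_\Psi$ satisfies (M1)--(M3), and $\{V_j\}$ is a GMRA. If $\int(1+|x|)^\epsilon|\Psi(x)|\,dx<\infty$ for some $\epsilon>0$, then $m_\Psi$ is admissible.
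\end{proposition}

\begin{proof}
Put $v(y)=(\wh\Psi(B^jy))_{j\geq1}\in\ell^2(\mathbb N,\C^L)$, and let $M(\xi)$ be the closed span of $\{v(\xi+k):k\in\Z^d\}$. Then $m_\Psi=\dim M$. By (\ref{tq}), the spaces $M(\eta)$ belonging to the different preimages of $\xi$ are orthogonal. Since $v(y)=(\wh\Psi(By),v(By))$, splitting off the first coordinate gives
\begin{equation}\label{incl}
\bigoplus_{B\eta=\xi}M(\eta)\ \subset\ \C^L\oplus M(\xi),
\end{equation}
and the left side projects onto a dense subspace of $M(\xi)$. This proves (M2). If $v(y)\neq0$, then $v(B^{-j}y)\neq0$ for all $j\geq0$, so $y\in\Delta$. This proves (M3).

Let $p_{j,l}(\xi)$ be the squared norm of the projection onto $M(\xi)$ of the standard basis vector with index $(j,l)$. By (\ref{incl}), $Rp_{1,l}\leq1$ and $Rp_{j+1,l}\leq p_{j,l}$. Therefore
\begin{equation}\label{trace}
\int_{\T^d}p_{j,l}\leq N^{-j},\qquad\int_{\T^d}m_\Psi=\sum_{j,l}\int_{\T^d}p_{j,l}\leq\frac L{N-1},
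\end{equation}
which proves (M1).

To see that $\{V_j\}$ is a GMRA we need only check the intersection, and (M1) makes the usual argument available (compare \cite{Bo3}). There are functions $\phi_i$ whose integer translates form a Parseval frame for $V_0$, with $\sum\|\phi_i\|^2=\int m_\Psi$ \cite{Bo2}. If $f$ is supported in a ball $G$, its projection onto $V_{-n}$ has squared norm at most $\|f\|^2\sum_{i,k}\int_{A^{-n}G+k}|\phi_i|^2$. This tends to $0$ by dominated convergence, so $\bigcap V_j=\{0\}$.

Under the last hypothesis $\wh\Psi$ is H\"older continuous, and (\ref{rank}) gives (M5). Equation (\ref{cal}) forces $\wh\Psi(0)=0$. Hence $|v(y)|^2=1-\sum_{j\leq0}|\wh\Psi(B^jy)|^2>0$ for a.e.\ sufficiently small $y$, which gives (M4).
\end{proof}

\begin{remark}
Whether $\bigcap V_j=\{0\}$ for every Parseval wavelet is known as Baggett's problem. Bownik \cite{Bo3} proved this when $m_\Psi\not\equiv\infty$, and a preprint of Dai \cite{Dai} gives an affirmative answer in the classical case. What we need here is the bound (\ref{trace}).
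\end{remark}

By a \emph{weight} we mean a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A weight is subadditive, and $\omega(ct)\leq c\,\omega(t)$ for $c\geq1$. The next proposition limits the decay that any construction can achieve.

\begin{proposition}\label{sharp}
Let $\Psi$ be an integrable Parseval wavelet such that $m_\Psi$ is not a.e.\ constant.
\begin{enumerate}
\item[(a)] If $\omega$ is a weight with $\int_1^\infty\omega(t)t^{-2}dt=\infty$, then $\int|\Psi(x)|e^{\omega(|x|)}dx=\infty$.
\item[(b)] If $Rm_\Psi=m_\Psi+L$ a.e., then $\wh\Psi$ does not have compact support.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use a theorem of Beurling \cite[\S VII.B]{Ko}: if $\mu$ is a finite complex measure on $\R$ with
$$\int_0^\infty\frac{\log|\mu|([t,\infty))}{1+t^2}\,dt=-\infty,$$
and $\wh\mu$ vanishes on a set of positive measure, then $\mu=0$.

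Suppose that $\int|\Psi|e^{\omega(|x|)}dx<\infty$. By the two properties of weights just noted, each minor in (\ref{rank}) is the Fourier transform of a function $g$ with $\int|g|e^{c\omega(|x|)}dx<\infty$ for some $c>0$. Beurling's theorem applies to the restriction of $\wh g$ to any line parallel to a coordinate axis. Using it with Fubini's theorem, one variable at a time, we see that each minor is either identically zero or nonzero a.e. Thus $m_\Psi$ is a.e.\ constant, a contradiction.

(b) Integrating the consistency equation gives $\int m_\Psi=L/(N-1)$, so equality holds throughout (\ref{trace}). Suppose that $\wh\Psi$ has compact support. Choose $j_0\geq1$ so that $\wh\Psi(B^jy)=0$ whenever $j\geq j_0$ and $|y|\geq\frac12$. Let $\Pi$ be the projection onto the coordinates with $j\geq j_0$. For $\xi\in[-\frac12,\frac12)^d$, the image under $\Pi$ of a unit vector of $M(\xi)$ is a multiple of $\Pi v(\xi)$ of norm at most $1$. So for $j\geq j_0$ we have $p_{j,l}(\xi)\leq|\wh\psi_l(B^j\xi)|^2/|\Pi v(\xi)|^2$, where $0/0=0$. Consequently
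$$1=N^j\int_{\T^d}p_{j,l}\leq\int_{\R^d}\frac{|\wh\psi_l(y)|^2}{\sum_{i\geq j_0-j}|\wh\Psi(B^iy)|^2}\,dy.$$
The integrand is at most $1$ and vanishes off $\supp\wh\Psi$. Letting $j\to\infty$ and using (\ref{cal}), we get $\|\psi_l\|\geq1$ for each $l$. Thus $\Psi$ is orthonormal.

We finish with Auscher's argument \cite{Au}. For an orthonormal wavelet,
\begin{equation}\label{dimfn}
m_\Psi(\xi)=\sum_{k\in\Z^d}\sum_{j\geq1}|\wh\Psi(B^j(\xi+k))|^2\quad\text{a.e.}
\end{equation}
(see \cite{BRS,RS}). The right side is continuous on the connected set $\T^d\setminus\{0\}$ and is an integer a.e. It is therefore constant, a contradiction.
\end{proof}

\section{Filter constructions}

Fix an admissible function $m$. Let $S_j$ be the largest open set on which $m\geq j$ a.e. After a change on a null set, $m=\sum_{j\geq1}\chi_{S_j}$. We have $0\in S_1$, and the $S_j$ are symmetric if $m$ is even.

Fix also a weight $\omega$ with $\int_1^\infty\omega(t)t^{-2}dt<\infty$. Adding $\sqrt t$ to it, we may assume that $\omega(t)\geq\sqrt t$. Let $\cD$ be the Beurling--Bj\"orck space of continuous compactly supported functions $f$ on $\R^d$ such that
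$$\|f\|_{(\lambda)}=\int|\check f(x)|e^{\lambda\omega(|x|)}dx<\infty\quad\text{for all }\lambda>0.$$
These norms are submultiplicative, each of them controls the supremum of every derivative of $f$, and $\cD$ is invariant under invertible affine changes of variable. The condition on $\omega$ guarantees cutoff functions: for every compact set $K$ and open set $O\supset K$, some $f\in\cD$ has $0\leq f\leq1$, $f=1$ on $K$ and $\supp f\subset O$ \cite[\S1.3]{Bj}. A function is \emph{$\omega$-smooth} if it agrees near each point with a member of $\cD$. By a partition of unity, multiplication by such a function preserves $\cD$.

Let $e_1,e_2,\dots$ and $g_1,\dots,g_L$ be the standard bases of $\ell^2$ and $\C^L$. Write
$$E_\nu=\spn\{e_1,\dots,e_\nu\},\quad H_\nu=E_\nu\oplus\C^L,\quad E(\xi)=E_{m(\xi)},\quad H(\xi)=H_{m(\xi)}.$$

\begin{definition}
A \emph{filter} is a measurable family of linear maps $U(\eta):H(\eta)\to H(B\eta)$, defined for a.e.\ $\eta\in\T^d$, such that $U(\eta)$ is isometric on $E(\eta)$ and zero on $\C^L$, and the ranges of the maps belonging to the different preimages of a point are orthogonal. We put $U^{(0)}=I$ and $U^{(n)}(\eta)=U(B^{n-1}\eta)\cdots U(\eta)$.
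\end{definition}

The entries of $\sqrt N\,U$ play the role of the generalized low-pass and high-pass filters of \cite{BCM,BJMP1}, and our conditions are the column form of the filter equations found there. Since $m$ jumps, we cannot ask $U$ to be continuous. We ask instead that locally, almost everywhere, its iterates be smooth and eventually zero.

\begin{definition}
For $\nu,T\geq1$, let $O_\nu^T$ be the open set of points of $S_\nu$ having a neighborhood on which, for each $j\leq\nu$, the following hold a.e.: $U^{(T)}e_j=0$, and each $U^{(t)}e_j$ with $t<T$ equals a finite combination of basis vectors with $\omega$-smooth coefficients. The filter $U$ is \emph{tame} if the increasing union $\bigcup_TO_\nu^T$ has full measure in $S_\nu$ for every $\nu$.

A \emph{smooth system} consists of a tame filter $U$ and a function $\Theta=(\Phi,\wh\Psi):\R^d\to\ell^2\oplus\C^L$ with finitely many nonzero coordinates, all in $\cD$, such that $\Theta=e_1$ near $0$ and
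\begin{equation}\label{ref}
\Theta(y)\in H(y),\qquad\Theta(By)=U(y)\Theta(y)\qquad\text{for a.e. }y.
\end{equation}
The system is \emph{symmetric} if $m$ is even and $U(-\eta)=\overline{U(\eta)}$ a.e.
\end{definition}

In a smooth system $\Theta(y)=U^{(n)}(B^{-n}y)e_1$ for large $n$; this is the usual infinite product. In the symmetric case it follows that $\Theta(-y)=\overline{\Theta(y)}$, so $\Psi$ is real-valued.

\begin{lemma}\label{system}
If $(U,\Theta)$ is a smooth system, then $\Psi$ is a Parseval wavelet, and for a.e.\ $\xi$,
$$m_\Psi(\xi)=\dim\spn_k\Phi(\xi+k)\leq m(\xi),\qquad Rm_\Psi(\xi)=\dim\spn_k\Theta(\xi+k).$$
\end{lemma}

\begin{proof}
If $y-y'\in\Z^d$, then (\ref{ref}) gives $\langle\Phi(y),\Phi(y')\rangle=\langle\Theta(By),\Theta(By')\rangle$. Iterating this and using the compact support of $\Phi$, we obtain
\begin{equation}\label{gram}
\langle\Phi(y),\Phi(y')\rangle=\sum_{j\geq1}\langle\wh\Psi(B^jy),\wh\Psi(B^jy')\rangle.
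\end{equation}
Taking $y=y'=B^{-n}z$ and letting $n\to\infty$ gives (\ref{cal}). By (\ref{gram}), the sum in (\ref{tq}) is $\langle\Theta(y),\Theta(y+q)\rangle$. It vanishes because $B^{-1}y$ and $B^{-1}(y+q)$ are different preimages of the same point of $\T^d$. Equation (\ref{gram}) also says that the vectors $\Phi(\xi+k)$ have the same Gram matrix as the columns of (\ref{rank}), which gives the first formula. Finally, $\spn_k\Theta(\xi+k)$ is the orthogonal sum of the spaces $U(\eta)\spn_k\Phi(\eta+k)$ over the preimages of $\xi$, which gives the second.
\end{proof}

\begin{lemma}\label{start}
There is a smooth system, and it can be chosen symmetric if $m$ is even.
\end{lemma}

\begin{proof}
Choose an open ellipsoid $D\subset S_1$ centered at $0$ with $\overline D\subset BD\subset(-\frac12,\frac12)^d$. A small sublevel set of $\sum_{j\geq0}|B^{-j}y|^2$ will do. Let $Q=\{\xi\in(-\frac12,\frac12)^d:\xi_1\neq0\}$, and let $k_0=0,k_1,\dots,k_{N-1}$ represent $\Z^d/B\Z^d$. The preimages of $\xi\in Q$ are the points $\beta_i(\xi)=B^{-1}(\xi+\sgn(\xi_1)k_i)$.

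We first build a filter $U_*$ that sends basis vectors to basis vectors. Call each pair $(i,j)$ a \emph{source}, with domain $\{\xi\in Q:\beta_i(\xi)\in S_j\}$. Call $e_j$ and $g_l$ \emph{targets}, with domains $Q\cap S_j$ and $Q$ respectively. Divide each domain, up to a null set, into countably many disjoint open pieces with null boundary. If $m$ is even, take the pieces symmetric. List all the source pieces in one sequence, beginning with the piece $Q\cap BD$ of the source $(0,1)$. List all the target pieces in another, beginning with the piece $Q\cap D$ of $e_1$ and then the piece $Q$ of $g_1$.

Almost every $\xi$ lies in exactly $Rm(\xi)$ source pieces, in exactly $m(\xi)+L$ target pieces, and on no boundary. By (M2), we can match the $r$th source piece containing $\xi$ with the $r$th target piece containing $\xi$, for every $r\leq Rm(\xi)$. Let $U_*(\beta_i(\xi))e_j$ be the target matched with $(i,j)$. This defines a filter, with $U_*(-\eta)=U_*(\eta)$ if $m$ is even. A given match depends on membership in only finitely many pieces, so $U_*e_j$ is a.e.\ constant near almost every point of $S_j$. Our choice of the first pieces gives
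$$U_*(y)e_1=e_1\quad(y\in B^{-1}D),\qquad U_*(y)e_1=g_1\quad(y\in D\setminus B^{-1}D).$$
Let $\kappa_n(\eta)$ count the $j\leq m(\eta)$ for which $U_*^{(n)}(\eta)e_j$ is one of $e_1,e_2,\dots$. Since the matching is injective, $R^n\kappa_n\leq m$. Hence $\int\kappa_n\leq N^{-n}\int m\to0$ by (M1), and for a.e.\ $\eta$ some $U_*^{(n)}(\eta)$ is zero. Local constancy along the orbit of $\eta$ now shows that $U_*$ is tame.

Next choose a real even $\alpha\in\cD$, supported in $D$, with $\alpha=\frac\pi2$ on $B^{-1}D$. For $\xi\in D$, let $\rho(\xi)$ be the rotation of the $(e_1,g_1)$ plane that takes $e_1$ to $\sin\alpha(\xi)\,e_1+\cos\alpha(\xi)\,g_1$. Let $\rho=I$ on the rest of $\T^d$. Put
$$U(\eta)=\rho(B\eta)U_*(\eta),\qquad\Theta(y)=\sin\alpha(y)\,e_1+\cos\alpha(y)\sin\alpha(B^{-1}y)\,g_1.$$
The coordinates of $\Theta$ lie in $\cD$, as one sees from the power series, and $\Theta=e_1$ on $B^{-1}D$. Equation (\ref{ref}) is immediate in each of the cases $y\in B^{-1}D$, $y\in D\setminus B^{-1}D$ and $y\notin D$.

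It remains to see that $U$ is tame. We may ignore orbits that meet $\partial D$. Over a nonzero point of $D$, the vector $e_1$ is carried to locally $\omega$-smooth combinations of $e_1$ and $g_1$ until the orbit leaves $D$. It is then a multiple of $g_1$, and is annihilated at the next step. By injectivity, $U_*$ carries no other basis vector to $e_1$ over $D$. Any other basis vector therefore follows its $U_*$ trajectory until it is sent to some $g_l$. At that step $\rho$ either fixes it, or replaces it by an $\omega$-smooth combination of $g_1$ and the vector $e_1$ over $D$, which we have already treated.
\end{proof}

Unitary-valued functions act on filters by multiplication, as in \cite[\S4]{BJMP1}. The key point of our construction is that a large class of them preserve smooth systems.

Let $(U,\Theta)$ be a smooth system, let $T\geq1$, and let $W$ be a closed symmetric neighborhood of $0$ in $\T^d$. Let $Y$ be the set of $\xi\in\T^d$ such that, for some $a\geq1$, the points $B^a\xi,\dots,B^{a+T}\xi$ all lie in the interior of $W$. This set is open, and it has full measure because $B$ acts ergodically on $\T^d$. Define the open sets
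\begin{equation}\label{Omega}
\Omega_\nu=(O_\nu^T\cap Y)\setminus W.
\end{equation}
For fixed $\nu$ and $W$, the measure of $S_\nu\setminus(W\cup\Omega_\nu)$ tends to $0$ as $T\to\infty$. If the system is symmetric, so are the $\Omega_\nu$.

\begin{lemma}\label{rotate}
Let $\theta_1,\dots,\theta_r$ be real $\omega$-smooth functions on $\T^d$ with $\supp\theta_i\subset\Omega_{\nu_i}$. For $Z=(Z_1,\dots,Z_r)$, where $Z_i$ is skew-Hermitian on $H_{\nu_i}$ and zero on its orthogonal complement, put
$$\rho_Z(\xi)=\exp\Big(\sum_i\theta_i(\xi)Z_i\Big),\qquad U_Z(\eta)=\rho_Z(B\eta)U(\eta).$$
Then $U_Z$ belongs to a smooth system $(U_Z,\Theta_Z)$, and:
\begin{enumerate}
\item[(a)] the supports of the $\Theta_Z$ lie in a compact set independent of $Z$;
\item[(b)] $\Theta_Z(y)$ is real-analytic in $Z$, and $\|\Theta_Z-\Theta\|_{(\lambda)}\to0$ as $Z\to0$, for every $\lambda$;
\item[(c)] for $y$ outside a null set independent of $Z$, we have $\Theta_Z(y)=\rho_Z(y)\Theta(y)$ whenever $\rho_Z(B^{-a}y)=I$ for all $a\geq1$.
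\end{enumerate}
If $(U,\Theta)$ is symmetric and $\rho_Z(-\xi)=\overline{\rho_Z(\xi)}$, the new system is symmetric.
\end{lemma}

\begin{proof}
Since $\nu_i\leq m$ on $\supp\theta_i$, the unitary $\rho_Z(\xi)$ preserves $H(\xi)$, and $U_Z$ is a filter. Let $K=\bigcup\supp\theta_i$ and $X_t=U^{(t)}(\rho_Z-I)$. If $P_i$ is the projection onto $H_{\nu_i}$ and $F(z)=(e^z-1)/z$, then
\begin{equation}\label{Xt}
X_t=\sum_i\big(\theta_iU^{(t)}P_i\big)\,Z_i\,F\Big(\sum_{i'}\theta_{i'}Z_{i'}\Big).
\end{equation}
The support of $\theta_i$ is a compact subset of $O_{\nu_i}^T$. So, after a change on a null set, $\theta_iU^{(t)}P_i$ is a finite matrix that is $\omega$-smooth on all of $\T^d$, and it is zero for $t\geq T$. The same is then true of $X_t$, which moreover vanishes off $K$.

Write $\rho_Z=I+(\rho_Z-I)$ in each factor of $U_Z^{(n)}$ and expand. With $n_{s+1}=n$, this gives
\begin{equation}\label{expand}
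U_Z^{(n)}(\eta)=U^{(n)}(\eta)+\sum X_{n_{s+1}-n_s}(B^{n_s}\eta)\cdots X_{n_2-n_1}(B^{n_1}\eta)\,U^{(n_1)}(\eta),
\end{equation}
where the sum is over $s\geq1$ and $1\leq n_1<\dots<n_s\leq n$. In a nonzero term, $B^{n_i}\eta\in K$ and $n_{i+1}-n_i<T$ for all $i\leq s$.

Since $K$ is a compact subset of $Y\setminus W$, there is a $T'$ with the following property: for every $\xi\in K$, some $a$ with $1\leq a\leq T'$ has $B^a\xi,\dots,B^{a+T}\xi\notin K$. Apply this to $\xi=B^{n_1}\eta$. The indices $n_1,\dots,n_s$ can neither enter the interval $[n_1+a,n_1+a+T]$ nor jump over it. So every nonzero term has
\begin{equation}\label{short}
n-n_1<T+T'.
\end{equation}
Near a point of $O_\nu^{T_0}$, and for $j\leq\nu$, it follows from (\ref{expand}) and (\ref{short}) that $U_Z^{(n)}e_j$ is a finite $\omega$-smooth combination of basis vectors, and is zero once $n\geq T_0+T+T'$. Thus $U_Z$ is tame.

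Near $0$ we have $U_Z(y)e_1=U(y)e_1=e_1$. Hence $\Theta_Z(y)=U_Z^{(n)}(B^{-n}y)e_1$ is independent of $n$ for large $n$, and satisfies (\ref{ref}) for $U_Z$. Putting $a_i=n-n_i$ in (\ref{expand}) gives
\begin{equation}\label{finite}
\Theta_Z(y)=\Theta(y)+\sum X_{a_s-a_{s+1}}(B^{-a_s}y)\cdots X_{a_1-a_2}(B^{-a_1}y)\,\Theta(B^{-a_1}y),
\end{equation}
where $a_{s+1}=0$ and the sum is over the finitely many sequences $T+T'>a_1>\dots>a_s\geq0$. We use this formula to define $\Theta_Z$ at every point. It shows that $\Theta_Z$ has finitely many nonzero coordinates, all in $\cD$, that $\Theta_Z=e_1$ near $0$, and that (a) and (c) hold.

For (b), substitute (\ref{Xt}) into (\ref{finite}), and multiply each dilated periodic coefficient by a cutoff equal to $1$ on the supports of all the $\Theta(B^{-a_1}\cdot)$. Every term of the sum becomes a power series in $Z$ without constant term. By submultiplicativity it converges absolutely in each norm $\|\cdot\|_{(\lambda)}$, for all $Z$. The assertion about symmetry is clear.
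\end{proof}

\section{The Wavelets}

We keep the notation of Section 3. The wavelet of a smooth system is band-limited. By Proposition \ref{sharp}(b), its multiplicity function must therefore in general fall short of $m$. We will close the gap with an infinite sequence of very small rotations. The following proposition provides one step.

\begin{proposition}\label{raise}
Let $(U,\Theta)$ be a smooth system and let $\epsilon>0$. There is a sequence of smooth systems $(U',\Theta')$, with supports in a common compact set, along which $\Theta'\to\Theta$ in every norm $\|\cdot\|_{(\lambda)}$, and each of which satisfies
$$m_{\Psi'}\geq\min(m,Rm_\Psi)\quad\text{outside a set of measure less than }\epsilon.$$
They can be chosen symmetric if $(U,\Theta)$ is symmetric.
\end{proposition}

\begin{proof}
Only countably many $\xi\in\T^d$ satisfy $B^a\xi=\pm\xi$ for some $a\geq1$. Take $W$ small and then $T$ large in (\ref{Omega}). We can then find finitely many compact sets $G_\nu\subset\Omega_\nu\cap\{m=\nu\}$ that avoid these points, and whose union $G$ satisfies $|S_1\setminus G|<\epsilon$.

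Choose $a_0$ so that $B^{-a}\supp\Theta\subset W$ for $a>a_0$. By compactness there are finitely many $\omega$-smooth functions $\theta_i\geq0$, with $\supp\theta_i\subset\Omega_{\nu_i}$, such that
\begin{equation}\label{noreturn}
B^a(\supp\theta_i)\cap\supp\theta_i=\emptyset\qquad(1\leq a\leq a_0),
\end{equation}
and such that each $\xi\in G_\nu$ has $\theta_i(\xi)>0$ for some $i$ with $\nu_i=\nu$. In the symmetric case we take each $\theta_i$ even, supported near a pair of points $\pm\xi$. We apply Lemma \ref{rotate} with real antisymmetric matrices $Z_i$, so that symmetry is preserved.

Fix $\xi\in G_\nu$ outside the exceptional null sets, and an index $i$ as above. Put $h=\min(\nu,Rm_\Psi(\xi))$. Suppose first that only the component $Z_i$ of $Z$ is nonzero. If $y\in(\xi+\Z^d)\cap\supp\Theta$, then (\ref{noreturn}) and the choice of $a_0$ give $\rho_Z(B^{-a}y)=I$ for all $a\geq1$. By Lemma \ref{rotate}(c),
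$$\Theta_Z(y)=\exp(\theta_i(\xi)Z_i)\,\Theta(y).$$
By Lemma \ref{system}, these vectors $\Theta(y)$ span a subspace of $H_\nu$ of dimension $Rm_\Psi(\xi)\geq h$. Some $h$ coordinates are linearly independent on this subspace. A signed permutation matrix of determinant $1$ moves them to the positions $e_1,\dots,e_h$, and this matrix equals $\exp(\theta_i(\xi)Z_i)$ for a suitable real antisymmetric $Z_i$. For that choice, the matrix with columns $\Phi_Z(\xi+k)$ has rank at least $h$.

Now let all components of $Z$ vary. The minors of this matrix are real-analytic in $Z$, so its rank is at least $h$ for a.e.\ $Z$. By Fubini's theorem and Lemma \ref{system}, almost every $Z$ satisfies $m_{\Psi_Z}\geq\min(m,Rm_\Psi)$ a.e.\ on $G$. The inequality is trivial off $S_1$. It remains to take a sequence of such $Z$ tending to $0$.
\end{proof}

The next lemma shows that repeating this step cannot stall below $m$. It uses (M3) in a way related to the construction of wavelet sets in \cite{BRS}.

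\begin{lemma}\label{fixed}
Let $\mu:\T^d\to\{0,1,\dots\}$ be measurable. If $\mu=\min(m,R\mu)$ a.e., and $\mu\geq1$ a.e.\ near $0$, then $\mu=m$ a.e.
\end{lemma}

\begin{proof}
If $y\in\Delta$, then $\mu(B^{-j}y)\geq1$ for large $j$, and hence for all $j\geq0$ by downward induction. By (M3), it follows that $\mu\geq1$ wherever $m\geq1$.

Suppose that $\mu(\xi_0)<m(\xi_0)$. Then $R\mu(\xi_0)=\mu(\xi_0)<m(\xi_0)\leq Rm(\xi_0)$, so $\mu<m$ at some preimage $\xi_1$ of $\xi_0$. Continuing, we obtain successive preimages $\xi_n$ with
$$m(\xi_n)>\mu(\xi_n)=R\mu(\xi_n)\geq\mu(\xi_{n+1})\geq1.$$
The integers $\mu(\xi_n)$ are constant from some index $n_0$ on. For $n\geq n_0$, the function $\mu$, and therefore also $m$, vanishes at all preimages of $\xi_n$ other than $\xi_{n+1}$. Thus every $y\in\Delta\cap(\xi_{n_0}+\Z^d)$ satisfies $B^{-j}y\in\xi_{n_0+j}+\Z^d$ for all $j\geq0$. Two such points differ by an element of $\bigcap_jB^j\Z^d=\{0\}$. Now (M3) gives $m(\xi_{n_0})\leq1$, contradicting the display.
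\end{proof}

To approximate a given orthonormal wavelet we need a suitable starting system. Its construction begins by recovering the wavelet from a filter that is normalized near the origin, an idea found in \cite{BR}.

\begin{proposition}\label{approx}
Let $\Psi^\circ$ be an orthonormal wavelet with $m_{\Psi^\circ}=m$ a.e. Then $\Psi^\circ$ is an $L^2$ limit of wavelets of smooth systems. These systems can be chosen symmetric if $\Psi^\circ$ is real-valued.
\end{proposition}

\begin{proof}
Define $v$ and $M$ from $\Psi^\circ$ as in Proposition \ref{nec}. For $\xi\in(-\frac12,\frac12)^d$, apply the Gram--Schmidt process to the vectors $v(\xi+k)$, beginning with $k=0$. This identifies $M(\xi)$ measurably with $E(\xi)$. It turns $v$ into a function $\Phi^\circ$ with $\Phi^\circ(y)=|v(y)|e_1$ on $(-\frac12,\frac12)^d$. It also turns the inclusion (\ref{incl}) into a filter $U^\circ$, for which $\Theta^\circ=(\Phi^\circ,\wh{\Psi^\circ})$ satisfies (\ref{ref}).

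Let $(U,\Theta)$ and $D$ be as in Lemma \ref{start}. Both $U$ and $U^\circ$ define isometries of $\bigoplus_{B\eta=\xi}E(\eta)$ into the finite-dimensional space $H(\xi)$. Hence
$$U^\circ(\eta)=\exp(Z^\circ(B\eta))\,U(\eta)$$
for a measurable family $Z^\circ(\xi)$ of skew-Hermitian operators on $H(\xi)$. If $\Psi^\circ$ is real-valued, then $m$ is even. In that case we make these choices on half of the torus and extend them by conjugation, so that $Z^\circ(-\xi)=\overline{Z^\circ(\xi)}$.

For $n\geq2$ let $W_n=B^{-n}\overline D$, and let $Z^\circ_n$ equal $0$ on $W_n$ and $Z^\circ$ on the rest of $\T^d$. Put $U_n(\eta)=\exp(Z_n^\circ(B\eta))U(\eta)$, and $\Theta_n(y)=U_n^{(t)}(B^{-t}y)e_1$ for large $t$. Then $\Theta_n=e_1$ on $W_n$. For a.e.\ $y$, the points $B^{-t}y$, $t\geq0$, stay at a positive distance from $\Z^d\setminus\{0\}$. So for large $n$ they meet $W_n+\Z^d$ only in $W_n$. If $z=B^{-t}y$ is the first of them in $W_n$, then
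$$|v(z)|\,\Theta_n(y)=(U^\circ)^{(t)}(z)\Phi^\circ(z)=\Theta^\circ(y).$$
As $n\to\infty$ we have $t\to\infty$, so $|v(z)|\to1$ by (\ref{cal}). Thus $\Theta_n\to\Theta^\circ$ a.e.

Now fix $n$ and take $W=W_n$ in (\ref{Omega}). The function $Z_n^\circ$ is a limit in measure of sums $\sum\theta_iZ_i$ allowed in Lemma \ref{rotate}. Indeed, for large $T$ we can approximate it by a simple function $\sum\chi_{G_i}Z_i$, with disjoint compact sets $G_i\subset\Omega_{\nu_i}\cap\{m=\nu_i\}$. We then replace each $\chi_{G_i}$ by a cutoff with slightly larger support. In the symmetric case we average the result with its conjugate reflection.

Pass to a sequence of such sums converging a.e. If $B^{-t}y\in W_n$, then $\Theta_Z(y)=U_Z^{(t)}(B^{-t}y)e_1$ for every member of the sequence. This is a product with a fixed number of factors, so it converges to $\Theta_n(y)$ for a.e.\ $y$.

A diagonal argument for local convergence in measure now gives smooth systems with $\wh\Psi\to\wh{\Psi^\circ}$ a.e. Since $\|\psi_l\|\leq1=\|\psi_l^\circ\|$, the convergence also holds in $L^2$.
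\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{main}
For a measurable function $m:\T^d\to\{0,1,\dots,\infty\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $m=m_\Psi$ a.e.\ for a Parseval wavelet $\Psi=(\psi_1,\dots,\psi_L)$ in the Schwartz class;
\item[(ii)] $m=m_\Psi$ a.e.\ for a Parseval wavelet $\Psi=(\psi_1,\dots,\psi_L)$ such that $\int(1+|x|)^\epsilon|\Psi(x)|\,dx<\infty$ for some $\epsilon>0$;
\item[(iii)] $m$ is admissible.
\end{enumerate}
Suppose that these hold. Let $\omega$ be a weight with $\int_1^\infty\omega(t)t^{-2}dt<\infty$, and let $b$ be a positive continuous function on $\R^d$. Then the wavelet in (i) can be chosen so that
\begin{equation}\label{decay}
|\Psi(x)|\leq Ce^{-\omega(|x|)},\qquad|\partial^\gamma\wh\Psi(y)|\leq C_\gamma\,b(y)\quad\text{for every multi-index }\gamma.
\end{equation}
It can also be chosen real-valued if $m$ is even. Every orthonormal wavelet $\Psi^\circ$ with multiplicity function $m$ is an $L^2$ limit of wavelets satisfying (i) and (\ref{decay}), and these can be chosen real-valued if $\Psi^\circ$ is.
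\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{nec}. Assume (iii). We may suppose that $\omega(t)\geq\sqrt t$ and $b(y)\leq e^{-|y|}$.

Take a smooth system $(U_0,\Theta_0)$ from Lemma \ref{start}, or from Proposition \ref{approx} if $\Psi^\circ$ is to be approximated. We construct smooth systems $(U_n,\Theta_n)$ recursively, all symmetric if the first one is. Write $m_n=m_{\Psi_n}$.

Suppose that $(U_n,\Theta_n)$ has been chosen. A nonzero minor in (\ref{rank}) stays nonzero under a small uniform change in $\wh\Psi_n$. Since there are countably many minors, we can choose $\delta_n\in(0,\frac12)$ and a set of measure at most $2^{-n}$ outside which
\begin{equation}\label{stable}
\sup|\wh\Psi-\wh\Psi_n|\leq\delta_n\quad\text{implies}\quad m_\Psi\geq m_n.
\end{equation}
Proposition \ref{raise} then provides $(U_{n+1},\Theta_{n+1})$ such that
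\begin{gather}
m_{n+1}\geq\min(m,Rm_n)\quad\text{outside a set of measure at most }2^{-n},\label{grow}\\
\|\Theta_{n+1}-\Theta_n\|_{(n+1)}\leq2^{-n},\label{time}\\
|\partial^\gamma(\Theta_{n+1}-\Theta_n)|\leq2^{-n-1}\min(\delta_0,\dots,\delta_n)\,b\qquad(|\gamma|\leq n).\label{freq}
\end{gather}
The last condition can be met because the candidates have a common compact support, on which $b$ is bounded away from $0$.

By (\ref{freq}), the functions $\wh\Psi_n$ converge with all their derivatives to a function $\wh\Psi$ satisfying the second estimate in (\ref{decay}). In particular $\Psi$ is a Schwartz function. Also
\begin{equation}\label{close}
|\wh\Psi-\wh\Psi_n|\leq\delta_nb\leq\delta_n\qquad\text{for all }n.
\end{equation}
By (\ref{time}), $\int|\Psi|e^{\lambda\omega(|x|)}dx<\infty$ for every $\lambda$. As $\Psi$ is bounded and Lipschitz, there is a $c>0$ such that $|\Psi|\geq\frac12|\Psi(x)|$ on the ball of radius $c|\Psi(x)|\leq1$ about $x$. Integrating over this ball shows that $|\Psi(x)|^{d+1}e^{\lambda\omega(|x|)}$ is bounded. The choice $\lambda=d+1$ gives the first estimate in (\ref{decay}).

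Since $\wh\Psi_n(0)=0$, (\ref{freq}) gives $|\wh\Psi_n(y)|\leq C\min(|y|,e^{-|y|})$ uniformly in $n$. By dominated convergence, equations (\ref{cal}) and (\ref{tq}) pass from $\Psi_n$ to $\Psi$. Thus $\Psi$ is a Parseval wavelet.

We next identify $m_\Psi$. By Lemma \ref{system}, $m_n\leq\min(m,Rm_n)$. By (\ref{grow}) and the Borel--Cantelli lemma, for a.e.\ $\xi$ and all large $n$,
$$m_n(\xi)\leq\min(m(\xi),Rm_n(\xi))\leq m_{n+1}(\xi)\leq m(\xi)<\infty.$$
So $m_n(\xi)$ is eventually equal to a constant $\mu(\xi)$, and $\mu=\min(m,R\mu)$ a.e. On the neighborhood of $0$ where $\Theta_0=e_1$, (\ref{freq}) gives $|\Phi_n-e_1|\leq\frac12$ for all $n$. Hence $\mu\geq1$ a.e.\ there, and Lemma \ref{fixed} shows that $\mu=m$.

By (\ref{stable}), (\ref{close}) and a second use of the Borel--Cantelli lemma, $m_\Psi\geq m$ a.e. Conversely, a minor that is nonzero at $\xi$ for $\Psi$ is nonzero there for $\Psi_n$ when $n$ is large, so $m_\Psi\leq m$ a.e.

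Finally, $\Psi$ is real-valued if the systems are symmetric. We are free to take $\delta_0$ as small as we like, so by (\ref{close}) $\Psi$ can be made arbitrarily close to $\Psi_0$ in $L^2$. Together with Proposition \ref{approx}, this proves the last assertion.
\end{proof}

\begin{corollary}\label{cor}
Let $d=L=1$ and $A=2$, and let $\omega$ and $b$ be as in Theorem \ref{main}. Arbitrarily close in $L^2$ to the Journ\'e wavelet there is a real-valued Schwartz Parseval wavelet $\psi$, associated with a GMRA with multiplicity function (\ref{journe}), such that
$$|\psi(x)|\leq Ce^{-\omega(|x|)}\qquad\text{and}\qquad|\wh\psi(y)|\leq C\,b(y).$$
No integrable Parseval wavelet with this multiplicity function is band-limited. None satisfies $\int|\psi|e^{\sigma(|x|)}dx<\infty$ for a weight $\sigma$ with $\int_1^\infty\sigma(t)t^{-2}dt=\infty$.
\end{corollary}

\begin{proof}
The function (\ref{journe}) belongs to a real-valued orthonormal wavelet, so it satisfies (M1)--(M3) and the consistency equation. It visibly satisfies (M4) and (M5), and it is not constant. Apply Theorem \ref{main} and Propositions \ref{nec} and \ref{sharp}.
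\end{proof}

\begin{remark}
Take $b(y)=e^{-y^2}$ and $\omega(t)=\int_0^t\log^{-p}(e+s)\,ds$. For each $p>1$, the wavelet of Corollary \ref{cor} then extends to an entire function, and on the real line
$$|\psi(x)|\leq C\exp\big(-|x|/\log^p(e+|x|)\big).$$
For $p=1$ this estimate is impossible.
\end{remark}

\begin{remark}
Suppose that $\wh{\psi^\circ}=\chi_F$ defines an orthonormal wavelet, where $F\subset\R^d$ is open up to a null set and omits a neighborhood of $0$. By (\ref{cal}), (\ref{dimfn}) and Proposition \ref{nec}, its multiplicity function is admissible. Every such wavelet can therefore be approximated by Schwartz Parseval wavelets without changing its multiplicity function.
\end{remark}

\begin{remark}
Some multiplicity functions admit no localized wavelet at all. Let $S$ be the union of $(-\frac1{10},\frac1{10})$ with a Cantor set of positive measure in $(\frac1{10},\frac15)$. Then $S\subset2S\subset(-\frac12,\frac12)$, so $\wh\psi=\chi_{2S\setminus S}$ defines a Parseval wavelet for dilation by $2$ with $m_\psi=\chi_S$. This function fails (M5). By (\ref{rank}), it is not the multiplicity function of any integrable Parseval wavelet.
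\end{remark}

\end{document}
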